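\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gee}{\Gamma_{ee}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Linear magnetoresistance of disordered graphene with electron-electron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak-field magnetoresistance (MR) of graphene in the presence of both short-range disorder and dynamically screened Coulomb collisions. We work to leading order in the inverse number of flavors $N$ and keep the full conserving collision integral. Disorder alone is known to give a square-root MR, while collisions are usually thought to make the MR parabolic. We show that, for any fixed ratio of the two scattering rates, the leading term is instead linear in the field $H$. At the Dirac point, $\Delta\sigma_{xx}=-(N^3e^2/24b^2)\,v^2e|H|/cT^2$ with $b\approx2.15$. The slope depends neither on the disorder nor on the interaction constant. For weak collisions we find the whole crossover from the linear to the square-root law, including Landau quantization. The Hall conductivity acquires a term $\propto H\ln(1/|H|)$, which at weak doping has the sign of the minority carriers. At finite $N$ the linear law is an intermediate asymptotics, whose range we estimate.
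\end{abstract}
\maketitle

\section{Introduction}

The weak-field magnetoresistance (MR) of a conductor is normally parabolic, because every carrier is scattered long before it completes a cyclotron orbit. This argument fails in graphene. For the spectrum $\ve=\pm vp$ the cyclotron frequency is
\be
\omega_c(\ve)=\Omega^2/\ve,\qquad \Omega^2=v^2e|H|/c
\ee
(we set $\hbar=1$, and below also $v=1$). Any field is therefore strong for carriers close enough to the Dirac point.

Alekseev, Dmitriev, Gornyi, and Kachorovskii\cite{ADGK} showed that these carriers control the MR when the disorder is short-ranged. The quantum and transport rates are then
\be
1/\tau_q=|\ve|/\gamma,\qquad 1/\tau_{tr}=|\ve|/2\gamma,\qquad\gamma\gg1,
\label{tau}
\ee
and the zero-field conductivity of $N$ Dirac cones is $\sigma_0=Ne^2\gamma/2\pi$. In the self-consistent Born approximation\cite{Shon} (SCBA) they obtained
\be
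\frac{\Delta\varrho_{xx}}{\varrho_{xx}(0)}=\frac{C_3\,\ve_*}{2T\cosh^2(\mu/2T)},\qquad \ve_*=\Omega\sqrt\gamma\ll T,
\label{old}
\ee
where $\mu$ is the chemical potential and $C_3=1.568$. A square-root MR has been observed,\cite{Vasileva} and light carriers have been shown to produce nonanalytic MR in graphite\cite{Pal} and in Weyl semimetals.\cite{Klier}

Equation~\eqref{old} neglects electron-electron collisions. When they dominate, the established result is a parabolic MR.\cite{MFS,Narozhny,LLA} It follows from hydrodynamics, or from the kinetic equation projected on a finite set of modes. Such a projection gives a rational function of $H$, so it cannot reveal a nonanalytic term. Reference~\onlinecite{ADGK} left two questions open. Do low-energy carriers still control the MR when dynamically screened collisions are included? Can inelastically broadened Landau levels (LLs) give a square-root MR?

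To our knowledge, later work has not answered these questions. The kinetic equation with dynamical screening was solved numerically at $H=0$.\cite{Xie} Other mechanisms of MR near neutrality rely on sample boundaries,\cite{twocomp} on hydrodynamic fluctuations,\cite{fluct} or on the zeroth LL.\cite{Xin,QL}

In this paper we answer both questions to leading order in $1/N$. With $\alpha$ the Coulomb coupling constant, the theory depends on $\mu/T$ and on three parameters, all held fixed as $N\to\infty$:
\be
\lambda=\alpha N,\qquad g=\gamma/N,\qquad h=N\Omega^2/T^2 .
\ee
For $\lambda\sim1$ and thermal carriers, $g\sim\tau_{tr}/\tau_{ee}$ and $h\sim\omega_c\tau_{ee}$, where $\tau_{ee}$ is the collision time.

Our main result is that, for \emph{any} $\lambda>0$, $g>0$, and $\mu/T$, the change of the conductivity at $h\to0$ is
\be
\Delta\sigma_{xx}=-\frac{N^2e^2\,(b_+^{-2}+b_-^{-2})}{48\cosh^2(\mu/2T)}\,h
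\left[1+O\!\left(h^{1/3}\ln\tfrac1h\right)\right].
\label{main}
\ee
The numbers $b_\pm$, given by Eq.~\eqref{b}, depend only on $\mu/T$. At $\mu=0$ both equal $b\approx2.15$. The resistivity thus grows linearly, $\Delta\varrho_{xx}=\varrho_{xx}^2(0)|\Delta\sigma_{xx}|\propto|H|$.

For weak collisions, $g\ll1$, and all fields with $\ve_*\ll T$, we find
\be
\frac{\Delta\varrho_{xx}}{\varrho_{xx}(0)}=\frac{\ve_*\,[\mathcal F(\beta_+)+\mathcal F(\beta_-)]}{4T\cosh^2(\mu/2T)},\quad
\beta_\pm=g\,b_\pm\sqrt{\frac{T}{\ve_*}} .
\label{cross}
\ee
The function $\mathcal F$ is given by Eq.~\eqref{F}. Since $\mathcal F(0)=C_3$, the result \eqref{old} is the limit $\beta_\pm\to0$ of Eq.~\eqref{cross}. The opposite limit gives Eq.~\eqref{main}.

Sections~\ref{basic} and \ref{cond} derive these formulas from the large-$N$ kinetic equation and the SCBA, and Sec.~\ref{hall} treats the Hall effect. In Sec.~\ref{finite} we estimate the range of fields in which they hold at finite $N$. That range is narrow for a single layer, where $N=4$.

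\section{Basic equations}\label{basic}

\subsection{Qualitative analysis}

We begin with a heuristic estimate. Let a carrier with $|\ve|\ll T$, which we call soft, be scattered at a rate $\Gamma\propto|\ve|^r$. The field stops the drift of carriers below the energy $\ve_H$ at which $\omega_c=\Gamma$, so $\ve_H\propto|H|^{1/(1+r)}$. The lost conductivity is
\be
|\Delta\sigma_{xx}|\propto\int_0^{\ve_H}\frac{\ve\,d\ve}{\Gamma}\propto|H|^{(2-r)/(1+r)} .
\ee
Disorder has $r=1$, which gives Eq.~\eqref{old}. Sch\"utt \emph{et al.}\cite{Schuett} found that screened Coulomb collisions give $\Gamma\sim\sqrt{|\ve|T}/N$ at the lowest energies. This rate eventually exceeds the elastic one, and $r=1/2$ gives a linear MR.

The estimate treats collisions as a simple relaxation, although they conserve momentum and couple all energies. It works because a typical collision lifts a soft carrier to thermal energies, where the nonequilibrium part of the distribution is much smaller. Showing this requires the whole collision kernel, not just the rate.

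\subsection{Kinetic equation}

To leading order in $1/N$, carriers collide through the interaction screened in the random phase approximation,\cite{Sachdev,Schuett,Xie}
\be
D(\omega,q)=\frac{V(q)}{1+NV(q)\Pi(\omega,q)},\qquad V=\frac{2\pi\alpha}{q},
\ee
where $\Pi$ is the retarded polarization operator of one cone. A state has a band index $s=\pm$, energy $\ve=sp$, and velocity direction $\theta$. Let $n(\ve)$ be the Fermi function and $-n'\chi$ the deviation from it. The linearized collision integral is $\sum W(\chi_1+\chi_2-\chi_{1'}-\chi_{2'})$, with
\be
W=2\pi N|D|^2F_{11'}F_{22'}\,\frac{n_2(1-n_{1'})(1-n_{2'})}{1-n_1}.
\label{W}
\ee
Here $F_{11'}=\cos^2[(\theta_1-\theta_{1'})/2]$. The sum runs over momenta and bands of $1',2,2'$, subject to energy and momentum conservation. It includes electron-hole annihilation, and hence plasmon exchange.

For a uniform electric field $\chi\propto\phi(\ve)e^{i\theta}$, and
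\begin{gather}
(\Gamma+i\omega_c)\phi=1+K\phi,\qquad \Gamma=\Gee+1/\tau_{tr},\label{kin}\\
\sigma_{xx}-i\sigma_{xy}=\frac{Ne^2}{4\pi}\int dw\,\phi,\quad dw=|\ve|(-n')\,d\ve .
\end{gather}
We take $H>0$ and count $\sigma_{xy}$ as positive for electrons. The out-scattering rate is $\Gee=\sum W$, and $K$ collects the other three terms of the collision integral. Summing over the partner $2\to2'$ gives
\be
\Gee=2\sum_{s'}\!\int\!\frac{d^2p'}{(2\pi)^2}F_{11'}(-\im D)\,[n_B(\omega)+1-n(\ve')],
\label{rate}
\ee
where $\omega=\ve-\ve'$, $q=|\mathbf p-\mathbf p'|$, and $n_B$ is the Bose function.

Let $P(\ve,d\ve')$ be the rate of collisions in which another participant has its energy in $d\ve'$, summed over the three participants. Its total weight is $3\Gee$, and $|K\phi|\le P|\phi|$. By detailed balance, $K$ and $P$ are symmetric with respect to $dw$. The operator $K$ is real, and $\Gee-K\ge0$ by the $H$-theorem.

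\subsection{Scattering of soft carriers}

We need the coefficient in the square-root law of Ref.~\onlinecite{Schuett}, its dependence on $s$ and $\mu$, and a bound on $P$. Below, $C$ and $c$ denote positive constants that may depend on $\lambda$ and $\mu/T$.

As in Ref.~\onlinecite{Schuett}, we use elliptic coordinates, in which the energies of a particle-hole pair are $q(\xi\mp\eta)/2$. Then
\begin{gather}
\Pi=\frac{q}{8\pi^2}\int_{-\infty}^\infty\frac{J(\eta)\,d\eta}{\sqrt{|1-\eta^2|}\,(\eta-\omega/q-i0)},\label{Pi}\\
J=\int d\xi\sqrt{|1-\xi^2|}\left[n\!\left(q\tfrac{\xi-\eta}2\right)-n\!\left(q\tfrac{\xi+\eta}2\right)\right].\nonumber
\end{gather}
The integral for $J$ runs over $|\xi|>1$ if $|\eta|<1$ (intraband pairs), and over $|\xi|<1$ if $|\eta|>1$ (interband pairs). Put $Q=q/2T$, $I_1=J(1-0)$, and $I_2=J(1+0)$:
\be
I_{1,2}(Q)=\int_{|\xi|\gtrless1}\frac{\sqrt{|1-\xi^2|}\,\sinh Q\;d\xi}{\cosh Q+\cosh(Q\xi-\mu/T)} .
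\ee
Since $I_1\propto1/Q$ at small $Q$ and $I_2\to\pi/2$ at large $Q$, we have $I_1^2+I_2^2\ge c(1+T/q)^2$.

Let $\kappa=|q^2-\omega^2|^{1/2}$. Equation~\eqref{Pi} gives $\im\Pi=q^2J(\omega/q)/8\pi\kappa$ exactly. Near the light cone $\omega=q$, its singular part comes from $\eta\to1$:
\be
\Pi=\frac{q^2}{8\pi\kappa}\times\begin{cases}I_2+iI_1,&\omega<q\\-I_1+iI_2,&\omega>q\end{cases}\quad+O(q+T).
\label{cone}
\ee
Negative frequencies follow by complex conjugation.

Consider a carrier with $p\ll T$. We split its collisions into far ones, $p'>Mp$, and near ones, $p'<Mp$, where $M$ is a large constant.

\emph{Far collisions.} Let $\vartheta=\theta_1-\theta_{1'}$. For either final band, $\kappa=2\sqrt{pp'}\,|\sin(\vartheta/2)|$ and $q\simeq|\omega|\simeq p'$. The transfer is close to the cone, where the singular term of Eq.~\eqref{cone} dominates both the regular term and $1/NV=q/2\pi\lambda$. Therefore
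\be
|\im D|=\frac{8\pi\kappa}{Nq^2}\,\frac{I_{1,2}}{I_1^2+I_2^2}\left[1+O\!\left(\sqrt{\frac p{p'}}+\frac pT\right)\right],
\label{ImD}
\ee
with $I_1$ for $s'=s$ and $I_2$ for $s'=-s$. The interaction constant has dropped out.

At $\ve\to0$ the modulus of the statistical factor in Eq.~\eqref{rate} is $[(1-s't)\sinh2Q]^{-1}$, where $t=\tanh Q\tanh(\mu/2T)$. The angular integral is $\int_0^{2\pi}d\vartheta\cos^2(\vartheta/2)|\sin(\vartheta/2)|=4/3$. Far collisions thus contribute $b_s\sqrt{pT}/N$, with
\be
b_s=\frac{32\sqrt2}{3\pi}\int_0^\infty\frac{dQ}{\sqrt Q}\,
\frac{I_1/(1-st)+I_2/(1+st)}{(I_1^2+I_2^2)\sinh2Q}.
\label{b}
\ee
The error term of Eq.~\eqref{ImD} adds $O[(p/N)\ln(T/p)]$. Extending the integral to $Q=0$ adds $O(p/N)$.

To bound $P$, we keep the partner variable $\xi$ unintegrated. Kinematics gives $q^2|1-\xi^2|\le4|\ve_2\ve_{2'}|$. The occupation factor in Eq.~\eqref{W} is at most $Ce^{-E/2T}$, where $E=|\ve_{1'}|+|\ve_2|+|\ve_{2'}|$. The rate per $dq\,d\ve_2$ is therefore at most
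\be
\frac CN\sqrt{\frac pq}\;\frac{\sqrt{|\ve_2\ve_{2'}|}}{(q+T)^2}\,e^{-E/2T}.
\ee
By energy conservation, $E+p$ is at least twice each of the three terms in $E$. Integrating over one variable, we find that the energy $\ve'$ of any participant has a rate density below $(C/N)|p/\ve'|^{1/2}e^{-3|\ve'|/4T}$.

\emph{Near collisions.} Here $q,|\omega|\ll T$ and the statistical factor is $T/\omega$. The intraband part of $\Pi$ is $\nu_T[1-\omega/\sqrt{(\omega+i0)^2-q^2}]$, with $\nu_T\sim T$.

For $s'=s$ this gives $|\im D|\le|\omega|\kappa/N\nu_Tq^2$. The rate is below $(C/N)\int_{p'<Mp}d^2p'/q=O(p/N)$, and the partners are thermally distributed.

For $s'=-s$ we have $|\omega|=p+p'$ and $F_{11'}\le q^2/4pp'$, and all participants have energies below $(M+1)p$. The plasmon lies at $q<q_0=Cp^2/T$.
\begin{itemize}
\item For $q>q_0$, we have $|\re\Pi|\ge cTq^2/|\omega|\kappa\gg1/NV$ and $|\im\Pi|\le Cq^2|\omega|/T\kappa$. Hence $|\im D|\le Cp^4/NT^3q^2$, and the rate is $O(p^3/NT^2)$.
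\item For $q<q_0$, we have $F_{11'}d^2p'\le Cq^2dq\,d\omega/p^2$. The Kramers-Kronig relation gives $\int_0^\infty|\im D|\,d\omega/\omega\le\pi V/2$, so the rate is $O(p^2/NT)$.
\end{itemize}

From now on we measure energies in units of $T$ and rates in units of $T/N$. Then $\omega_c=h/\ve$ and $1/\tau_{tr}=|\ve|/2g$. We have shown that, for $|\ve|$ below some $\delta_0$,
\be
\Gee=b_s|\ve|^{1/2}+O\big(|\ve|\ln|\ve|^{-1}\big),
\label{E1}
\ee
and that $P=P_1+P_2$, where
\be
\frac{P_1(\ve,d\ve')}{d\ve'}\le C\left|\frac{\ve}{\ve'}\right|^{1/2}\!e^{-3|\ve'|/4},\quad \int P_2\le C|\ve| .
\label{E2}
\ee
The part $P_2$ is confined to $|\ve'|\le(M+1)|\ve|$.

At energies $|\ve|>\delta$, for any fixed $\delta>0$, Eq.~\eqref{rate} has no singular regions. Indeed, $D$ vanishes on the cone, small transfers contribute a convergent $\int dq$, the plasmon has a finite width, and $|D|\le C/Nq$ at large $q$. Hence $\Gee\le C|\ve|$ there.

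Finally, we evaluate $b$ at $\mu=0$, where $I_1=4\sum_{j\ge1}(-1)^{j-1}\sinh(jQ)K_1(jQ)/jQ$ and $K_1$ is the Macdonald function. At $\sqrt Q=0,\frac14,\dots,2$, the last fraction in Eq.~\eqref{b} is approximately
\[
0.18,\ 0.18,\ 0.18,\ 0.18,\ 0.154,\ 0.084,\ 0.023,\ 0.004,\ 0.001 .
\]
A trapezoidal sum, done by hand, gives $b\approx2.15$. The derivation below does not depend on this value.

\subsection{Self-consistent Born approximation with inelastic broadening}\label{scba}

At the energies of interest $\omega_c\sim\Gamma$, so the LLs begin to separate. They are high levels, since $\omega_c/|\ve|\sim1/N$ in physical units. The collision kernel varies on the scale $|\ve|$ and sees only the density of states averaged over many levels. Collisions therefore add a smooth width $\Gee/2$ to the SCBA equations of Refs.~\onlinecite{Shon} and \onlinecite{ADGK}.

Take $\ve>0$; negative energies follow by reversing the sign of $\omega_c$. For locally equidistant levels $\ve_l$, the retarded Green function is $G_l^R=1/(\ve-\ve_l-\Sigma)$, with
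\begin{gather}
\Sigma=-\tfrac i2\left(\Gee+\zeta/\tau_q\right),\nonumber\\
\zeta=\frac{i\omega_c}{\pi}\sum_lG^R_l=i\cot\frac{\pi(\ve-\ve_0-\Sigma)}{\omega_c}.
\label{zeta}
\end{gather}
The relative density of states is $z=\re\zeta$. Let $\langle\dots\rangle$ denote the average over one period $\omega_c$. The function $\zeta$ is periodic, is analytic in the upper half-plane of $\ve$, and tends to $1$ there. Hence $\langle z\rangle=1$. Equation~\eqref{zeta} also gives $z\le\coth(\pi\Gee/2\omega_c)\le1+2\omega_c/\pi\Gee$.

Partial fractions give the current bubble
\[
\frac{\omega_c}{2\pi}\sum_lG_l^RG_{l-1}^A=\frac{z}{\Gee+z/\tau_q+i\omega_c},
\]
while the $RR$ and $AA$ sums telescope to zero. Each impurity rung contributes $1/\tau_q-1/\tau_{tr}$, so the ladder replaces $\tau_q$ by $\tau_{tr}$. After averaging over the period, Eq.~\eqref{kin} becomes
\be
\phi=\mathcal G\,(1+K\phi),\qquad
\mathcal G=\left\langle\frac{z}{\Gee+z/\tau_{tr}+i\omega_c}\right\rangle .
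\label{G}
\ee
For $\Gee=0$ this is the result of Ref.~\onlinecite{ADGK}. For $\omega_c\ll\Gamma$, $z-1$ is exponentially small and Eq.~\eqref{kin} is recovered.

We need two properties of $\mathcal G$. First, the function $|X|^2/\re X$ is convex for $\re X>0$, and $z/(\Gee+z/\tau_{tr})$ is concave in $z$. Jensen's inequality, applied twice, gives
\be
\frac{|\mathcal G|^2}{\re\mathcal G}\le\left\langle\frac z{\Gee+z/\tau_{tr}}\right\rangle\le\frac1\Gamma .
\label{jensen}
\ee
Second, from $\langle z\rangle=1$ and the bound on $z$,
\be
\left|\mathcal G-\frac1{\Gee+i\omega_c}\right|\le\frac{\langle z^2\rangle}{\tau_{tr}(\Gee^2+\omega_c^2)}\le\frac2{\tau_{tr}\Gee^2}.
\label{noLL}
\ee
When the broadening is purely inelastic, Landau quantization thus drops out of the averaged conductivity, however well the levels are separated.

\section{Calculation of the conductivity}\label{cond}

Define $(f,f')=\int dw\,ff'$ and $\|f\|^2=\int dw\,|f|^2$, and put
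\be
u=\Gamma^{-1/2},\quad k=\Gamma^{-1/2}K\Gamma^{-1/2},\quad m=1-\Gamma\mathcal G .
\ee
The field enters only through the function $m(\ve)$. Classically $m=ix/(1+ix)$, where $x=\omega_c/\Gamma$. In general, Eq.~\eqref{jensen} gives $\re(1-m)^{-1}\ge1$, or equivalently $\re m\ge|m|^2$. In particular, $|m|\le C\min(1,|x|)$. The solution of Eq.~\eqref{G} is
\begin{gather}
\sigma_{xx}-i\sigma_{xy}=\frac{N^2e^2}{4\pi}S,\qquad S=(u,\mathcal Ru),\nonumber\\
\mathcal R=[(1-m)^{-1}-k]^{-1}.
\end{gather}

Let $\psi=(1-k)^{-1}u$ be the zero-field solution. Substitution shows that $\mathcal Ru=(1-m)\psi-\mathcal Rkm\psi$. Using this twice, with the symmetry of $k$ and $\mathcal R$, we obtain the exact identity
\be
S(h)-S(0)=-(\psi,m\psi)+(m\psi,km\psi)+(km\psi,\mathcal Rkm\psi).
\label{id}
\ee

To estimate its terms, we divide the energy axis into shells $a/2<|\ve|\le a$, with $a=2^{-j}\delta_0$. The remaining region $|\ve|>\delta_0$ is labeled $a=1$. Let $f_a$ be the part of $f$ in shell $a$, let $k_{aa'}$ be the blocks of $k$, and let $\Gamma_a$ be the infimum of $\Gamma$ in the shell. Then, for $a\le a'$,
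\be
\|k_{aa'}\|=\|k_{a'a}\|\le C\,\frac{a^{3/2}a'^{-1/2}}{\sqrt{\Gamma_a\Gamma_{a'}}}.
\label{block}
\ee

To prove this, consider three cases.
\begin{itemize}
\item If the shells are separated by a factor larger than $M+1$, only $P_1$ contributes. By Eq.~\eqref{E2}, the squared Hilbert-Schmidt norm of the block is at most
\[
\frac{C}{\Gamma_a\Gamma_{a'}}\int_a|\ve|\,d\ve\int_{a'}d\ve'\,\frac{|\ve|}{\ve'^2}\,e^{-|\ve'|/2}\le\frac{Ca^3}{a'\Gamma_a\Gamma_{a'}} .
\]
\item If they are closer and both soft, the rate from either shell into the other is at most $Ca$. The Cauchy-Schwarz inequality with the symmetric measure $dw\,P$ then gives $Ca/\sqrt{\Gamma_a\Gamma_{a'}}$.
\item For the finitely many remaining blocks, the same inequality gives $3\sup(\Gee/\Gamma)$, with the supremum taken over the two shells. This also satisfies Eq.~\eqref{block}.
\end{itemize}
The Cauchy-Schwarz argument also shows that $\|k\|\le3$.

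\subsection{Arbitrary ratio of the scattering rates}\label{arb}

Fix $g$, on which the constants may now depend. Then $\Gamma_a\sim a^{1/2}$ and $\|u_a\|\sim a^{3/4}$. Equation~\eqref{block} gives
\be
\|k_{aa'}\|\le Ca^{5/4}a'^{-3/4},\qquad\|kf_a\|\le Ca^{1/2}\|f_a\| .
\label{block2}
\ee

We first show that $\mathcal R$ is bounded uniformly in $h$. Split a real function as $f=f_<+f_>$ at $|\ve|=\delta$. By Eq.~\eqref{block2}, we can choose $\delta$ so that $\|kf_<\|\le\|f_<\|/4$. Then
\[
(f,(1-k)f)\ge\tfrac12\|f\|^2-3\|f_>\|^2 .
\]
On the other hand, $\Gee-K\ge0$, and $\Gee\tau_{tr}$ is bounded for $|\ve|>\delta$. Therefore $(f,(1-k)f)\ge c\|f_>\|^2$. Together these inequalities give $1-k\ge c$. Since $\re(1-m)^{-1}\ge1$, it follows that $\|\mathcal R\|\le C$ and $\|\psi\|\le C$.

Next we show that in-scattering is negligible for soft carriers. Suppose $\|\psi_a\|\le Ca^r$ with $0\le r\le3/4$. Then
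\[
\|(k\psi)_a\|\le Ca^{5/4}\sum_{a'\ge a}a'^{\,r-3/4}+Ca^{-3/4}\sum_{a'<a}a'^{\,r+5/4}.
\]
The right-hand side is $O(a^{r+1/2})$, with an extra logarithm at $r=3/4$. Since $\psi=u+k\psi$, we pass from $r=0$ to $r=1/2$, and then to $r=3/4$. The result is
\be
\|\psi_a\|\le Ca^{3/4},\qquad\|(\psi-u)_a\|\le Ca^{5/4}\ln(2/a).
\label{psi}
\ee

In shell $a$ we have $|m|\le C\min(1,ha^{-3/2})$. The following sums over shells are therefore dominated by $a\sim\ve_H=h^{2/3}$:
\begin{gather*}
\|m\psi\|\le Ch^{1/2},\qquad\|km\psi\|\le Ch^{5/6},\\
\|m(\psi-u)\|\le Ch^{5/6}\ln(1/h).
\end{gather*}
The second and third terms of Eq.~\eqref{id} are thus $O(h^{4/3})$ and $O(h^{5/3})$.

In the first term we may use the classical $m$. By Eq.~\eqref{noLL}, quantization changes $m$ by $O(|\ve|^{1/2})$, and the change is exponentially small at $|\ve|\gg\ve_H$. Its contribution is $O(\ve_H^2)=O(h^{4/3})$.

For the classical $m$, $\re(\psi,m\psi)=\|m\psi\|^2$. We now replace $\psi$ by $u$, $\Gamma$ by $b_s|\ve|^{1/2}$, and $n'(\ve)$ by $n'(0)$. By Eqs.~\eqref{E1} and \eqref{psi}, the error is $O[h^{4/3}\ln(1/h)]$. What remains is
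\be
|n'(0)|\sum_s\int_0^\infty\frac{h^2\,\ve^{1/2}\,d\ve}{b_s\,(b_s^2\ve^3+h^2)}=\frac{\pi h}{3}\,|n'(0)|\sum_s\frac1{b_s^2}.
\ee
With $|n'(0)|=1/[4\cosh^2(\mu/2T)]$, this proves Eq.~\eqref{main}. We show in Sec.~\ref{hall} that $\sigma_{xy}^2=O(h^2\ln^2h)$, so the Hall conductivity does not affect the linear term in $\varrho_{xx}$.

At the Dirac point, in ordinary units,
\be
\Delta\sigma_{xx}=-\frac{e^2}{\hbar}\,\frac{N^3}{24\,b^2}\,\frac{\hbar v^2e|H|}{c\,T^2}.
\ee
The disorder strength and the interaction constant enter $\sigma_{xx}(0)$, but not this slope.

\subsection{Weak collisions, $g\ll1$}

Here we need estimates that are uniform in $g$. Since $\Gamma_a\ge ca/g$, Eq.~\eqref{block} gives $\|k_{aa'}\|\le Cg\,a/a'$, and hence $\|k\|\le Cg$. The last two terms of Eq.~\eqref{id} are then at most $Cg\|m\psi\|^2$. Because $\re m\ge|m|^2$, they form a fraction $O(g)$ of $\re(\psi,m\psi)$.

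Using $\|u_a\|\sim a/\sqrt{\Gamma_a}$, we also find
\[
\|k_{aa'}\|\,\frac{\|u_{a'}\|}{\|u_a\|}\le Cg\,\min\left[(a/a')^{1/2},(a'/a)^{3/2}\right].
\]
The series $\psi=u+ku+\dots$ therefore converges shell by shell, with $\|(\psi-u)_a\|\le Cg\|u_a\|$. To relative accuracy $O(g)$, we obtain $\sigma_{xx}(0)=\sigma_0$ and
\be
\Delta\sigma_{xx}=-\frac{N^2e^2}{4\pi}\int dw\left(\frac1\Gamma-\re\mathcal G\right).
\ee

For $\ve_*\ll T$ this integral comes from soft carriers, so Eq.~\eqref{E1} applies. We return to physical units, put $|\ve|=y\ve_*$, and measure rates in units of $\ve_*/\gamma$. Then $|\omega_c|=1/y$, $1/\tau_q=y$, and $\Gee=\beta_s\sqrt y$. This gives Eq.~\eqref{cross}, with
\be
\mathcal F(\beta)=\int_0^\infty\!\frac{y\,dy}2\left[\frac1{\beta\sqrt y+\frac y2}-\re\!\left\langle\frac z{\beta\sqrt y+\frac{zy}2+\frac iy}\right\rangle\right].
\label{F}
\ee
Here $z=\re\zeta\ge0$ is found from
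\be
\zeta=i\cot\left[\Theta+\tfrac{i\pi}2\,y\,(\beta\sqrt y+y\zeta)\right],
\ee
and the average is over $0<\Theta<\pi$. By Eq.~\eqref{jensen} the integrand is nonnegative, so the MR is positive throughout.

At $\beta=0$ the integrand is $\langle4/(4+z^2y^4)\rangle$. This is the integrand that defines $C_3$ in Ref.~\onlinecite{ADGK}. At $\beta\gg1$ the integral comes from $y\sim\beta^{-2/3}$, where elastic scattering is negligible and Eq.~\eqref{noLL} applies. Thus
\be
\mathcal F(0)=C_3,\qquad\mathcal F(\beta\gg1)\simeq\frac{\pi}{6\beta^2}.
\ee
Since $\ve_*^2=ghT^2$, the second limit reproduces Eq.~\eqref{main}.

The square-root law therefore requires $\ve_*\gg(gb)^2T$. Collisions end it at a field $h\sim g^3$, even when they are negligible for thermal carriers.

\section{Hall coefficient}\label{hall}

We return to fixed $g$ and $h\to0$, and take the imaginary part of Eq.~\eqref{id}. The last two terms and the quantum correction are again $O(h^{4/3})$. In the first term $\im m=x/(1+x^2)$. The replacements made in Sec.~\ref{arb} now cost at most $C\sum_a h\,a^{1/2}\ln(2/a)=O(h)$. Hence
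\[
\im(\psi,m\psi)=|n'(0)|\sum_ss\int_0^1\frac{h\,\ve^2\,d\ve}{b_s^2\ve^3+h^2}+O(h),
\]
and
\be
\sigma_{xy}=\frac{N^2e^2\,(b_+^{-2}-b_-^{-2})}{24\pi\cosh^2(\mu/2T)}\;h\left[\ln\frac1h+O(1)\right].
\label{sxy}
\ee
Here $O(1)$ stands for the regular term linear in $h$; at $\mu=0$ the whole of $\sigma_{xy}$ vanishes by symmetry. The Hall coefficient $R\simeq\sigma_{xy}/H\sigma_{xx}^2$ thus grows logarithmically as the field decreases.

A logarithm also appears for pure disorder.\cite{ADGK} There it comes from the slope of $n'(\ve)$ and has the sign of the majority carriers. In Eq.~\eqref{sxy} it comes from the unequal lifetimes just above and just below the Dirac point. For $|\mu|\ll T$, Eq.~\eqref{b} gives
\be
b_+-b_-=\frac{16\sqrt2\,\mu}{3\pi T}\int_0^\infty\frac{dQ\;(I_1-I_2)}{\sqrt Q\,(I_1^2+I_2^2)\cosh^2Q}.
\ee
The integrand is positive for $Q\lesssim1.7$, and its negative tail is about $5\%$ of the positive part. The same hand quadrature gives $b_+-b_-\approx0.45\,\mu/T$. At weak doping the logarithmic term therefore has the sign of the \emph{minority} carriers.

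\section{Role of finite $N$ and of screening}\label{finite}

Disorder entered the derivation of Eq.~\eqref{main} through only two properties. The elastic rates are $O(|\ve|)$ at small energies, and $\Gee\tau_{tr}$ is bounded away from the Dirac point. Both survive static screening of the short-range potential. They also survive the addition of screened charged impurities, whose rate is linear in $|\ve|$ at low energies.\cite{ADGK} The slope is the same in these cases. The function $\mathcal F$, in contrast, assumes that Eq.~\eqref{tau} describes the potential that the carriers see after screening.

The rest of this section consists of order-of-magnitude estimates, not derivations.

Corrections in $1/N$ grow at low energy. Equation~\eqref{ImD} probes the polarization operator at a distance $\sim|\ve|$ from the light cone. The thermal particles that form $\Pi$ have widths and energy shifts of order $T/\min(N,\gamma)$, up to logarithms, and these smear the singularity. The relevant energy $\ve_H=Th^{2/3}$ must exceed this scale. That condition also ensures $\Gee\ll\ve_H$. The bending of thermal trajectories by the field smears the cone only on the smaller scale $(\Omega^4/T)^{1/3}=\ve_H/N^{2/3}$.

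From above, the linear law is limited by the crossover \eqref{cross} when $g\ll1$. When $g\gg1$ it is limited by the hydrodynamic term\cite{MFS} $\Delta\varrho_{xx}/\varrho_{xx}\sim gh^2$. For $\lambda\gtrsim1$ and $|\mu|\lesssim T$, the linear term should thus dominate for
\be
[\min(N,\gamma)]^{-3/2}\ll h\ll\min(g^3,1/g).
\label{window}
\ee
At still weaker fields we expect the cusp to be rounded. The logarithm in Eq.~\eqref{sxy} is cut off at the same point.

The range \eqref{window} is widest when the two rates are comparable, and it shrinks as $\lambda\to0$. For a single layer it spans less than a decade, so we do not claim quantitative accuracy at $N=4$. A better realization is a stack of electronically decoupled layers that is thinner than $\hbar v/T$. Each layer then adds four flavors coupled by the same interaction.

\section{Discussion and conclusions}

We have extended the theory of the nonanalytic MR of graphene to interacting carriers, to leading order in $1/N$. Soft carriers control the weak-field MR at any fixed ratio of the elastic and inelastic rates. They give a term linear in $|H|$, which at sufficiently weak fields replaces both the square-root law \eqref{old} and the parabolic law. Its coefficient in the conductivity is fixed by $N$, $v$, $\mu$, and $T$, because near the light cone the screened interaction does not depend on the bare one. Equation~\eqref{cross} contains the result of Ref.~\onlinecite{ADGK} as a limit and shows where that result ceases to hold.

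The second question of Ref.~\onlinecite{ADGK} has a negative answer in this limit. Collisions give a low-lying LL of energy $\ve_l$ the full width $b_s\sqrt{|\ve_l|T}/N$. By Eq.~\eqref{noLL}, the separation of such levels adds nothing to the thermally averaged conductivity.

The linear MR found here is a bulk effect that occurs when many LLs are populated. It differs from the linear MR observed in the quantum limit\cite{Xin} and from the one caused by boundaries.\cite{twocomp} Its signature is a slope $d\sigma_{xx}/d|H|\propto T^{-2}$ at neutrality, up to the logarithmic renormalization of $v$. This slope should be the same in samples of different quality.

Two problems remain open. One is to calculate the rounding of the cusp at finite $N$, which requires the polarization operator of broadened quasiparticles. The other is the weakly coupled or strongly gated monolayer, where the light-cone singularity is not screened at the relevant energies. The identity \eqref{id} can serve as the starting point for that case as well.

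\end{document}
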